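\documentstyle[preprint,aps]{revtex}
\begin{document}
\tightenlines

\title{Counting the atoms of a collective jump in undercooled liquids and amorphous solids by isotope mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle
\begin{abstract}
The small isotope effect $E$ of diffusion in glasses and undercooled melts is commonly read as a jump of about $1/E$ atoms. We derive exact bounds on the mass dependence of transport for an arbitrary network of activated jumps, including all correlations between jumps. We find that no linear isotope effect can establish collective barrier crossing: every network has a twin with the same linear effects in which atoms jump one at a time. A nonlinear effect can establish it. Mixing isotopes at fixed mean mass always raises the diffusion constant, the conductivity and the inverse relaxation times. The size of this increase gives a lower bound on the number of atoms which cross the rate limiting barriers together. The bound holds at any mass ratio, needs no correlation factor and is the best possible. It remains valid with friction and has a counterpart for tunneling. A converse bound shows that, for a small mass spread, the effect is weak if and only if the jumps are both collective and soft.
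\end{abstract}

\section{Introduction}

On cooling, a liquid passes from flow to a regime where it vibrates for long times around a minimum of the potential energy and only occasionally changes to another one \cite{goldstein}. The crossover lies near the critical temperature $T_{\rm c}$ of mode coupling theory. Activated jumps then govern diffusion and viscosity down to the glass transition, and the local relaxations below it. Around 1~K they give way to tunneling. In all these regimes one would like to know how many atoms cross a barrier together.

Schober \cite{schober} has collected evidence that this number is ten or more. Simulations show chains of displaced atoms in the glass \cite{OS} and in the melt \cite{donati}. The main experimental support is the isotope effect of a tracer of mass $m$,
\begin{equation}
E=-2\,\partial\ln D/\partial\ln m ,
\label{eq_E}
\end{equation}
where $D$ is its diffusion constant. In metallic glasses and undercooled melts $E\approx0.1$ or less is measured \cite{faupel90,ehmler,rmp}. If one postulates an effective mass $m+(N_D-1)\overline m$, with $\overline m$ the average mass, the number of jumping atoms is $N_D\approx1/E$. Later simulations obtained $N_D>20$ in this way \cite{peng}.

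The theory behind this count is incomplete. For simple mechanisms in crystals one has $E=f\Delta K$, where $f$ is the correlation factor and $\Delta K$ the share of the tracer in the kinetic energy of the unstable mode \cite{fdk}. In a glass $f$ is not known and every jump has its own $\Delta K$. For the liquid, Ref.~\cite{schober} stresses that $N_D$ is a formal quantity. Moreover, long strings are known to be built up from shorter pieces \cite{micro}.

Masses can also be changed for many atoms at once. Changing a whole component has recently been used to study coupled motion in solid electrolytes \cite{wang}. Chakrabarty and Ni \cite{ni} found in simulations that mass disorder at fixed mean mass accelerates a supercooled liquid, and that the effect weakens on cooling. The closest precedent for our approach comes from chemistry. There, rates in H$_2$O/D$_2$O mixtures and after double substitution are used to count transferred protons and to tell concerted from stepwise reactions \cite{chem}. These methods rest on zero point energies and on small, specified reaction schemes.

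In this contribution we treat classical jumps on an arbitrary, unknown landscape. We first show that $E$ gives no lower bound on the number of atoms in a jump. We then derive such a bound from isotope mixtures. In the simplest case let each atom have one of the masses $\overline m(1\pm\delta)$ with equal probability, and let $R$ be the diffusion constant at uniform mass $\overline m$ divided by that of the mixture. Then $R<1$ and, provided $R^2\ge1/2$, the mean participation number $N_c$ of the rate limiting jumps obeys
\begin{equation}
N_c\ \ge\ \frac{\delta^2}{4R^2(1-R^2)} .
\label{eq_intro}
\end{equation}
To our knowledge this is the first lower bound on the size of a jump which follows from mass dependent transport data without a model of the jump correlations. The work is analytical throughout.

\section{Hopping model}

We consider $N$ labeled atoms in a periodic box. The potential energy $U$ has finitely many minima $a$, which are joined into a connected network by saddles $s$ with one unstable direction. The mass of atom $j$ is
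\begin{equation}
m_j=m_j^0x_j,\qquad x_j=1+\epsilon_j>0 .
\end{equation}
The system with all $x_j=1$ is the reference system. It may have several chemical components.

Our dynamical assumption is that the jumps form a Markov process with the rates of harmonic transition state theory \cite{vineyard},
\begin{equation}
W_{a\to b}=\frac{\omega_s}{2\pi}
\left(\frac{\det'H_a}{|\det'H_s|}\right)^{1/2}e^{-(U_s-U_a)/k_BT}.
\label{eq_rate}
\end{equation}
Here $H$ is the Hessian of $U$, the prime omits uniform translations, and $-\omega_s^2$ is the negative eigenvalue of the dynamical matrix at the saddle. Friction will be added in Sec.~VII. Nothing is assumed about the distribution of barriers, about back jumps, or about one jump triggering another.

Eq.~(\ref{eq_rate}) equals Vineyard's ratio of frequency products. To see this, let $M$ be the mass matrix and $Z$ an orthonormal basis of the translations. The lowest order in $t$ of $\det(H+tM)$ shows that the product of the nonzero eigenvalues of $M^{-1}H$ is $\det'H\,\det(Z^TMZ)/\det M$. The mass factor is the same at minimum and saddle and cancels.

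The occupations $P_a\propto(\det'H_a)^{-1/2}e^{-U_a/k_BT}$ do not depend on the masses. The equilibrium flux over a saddle is therefore
\begin{equation}
P_aW_{a\to b}=P_bW_{b\to a}=c_s\,\mu_s^{-1/2},\qquad
\mu_s=\omega_s^2(1)/\omega_s^2(x),
\end{equation}
where $c_s$ is the flux in the reference system. The masses enter only through the relative effective masses $\mu_s$.

Transport in such a network obeys well known minimum principles \cite{spohn,trinkle}. Let $\Delta_s$ be a Cartesian component of the displacement of an atom in the jump $a\to b$, measured in a mass independent frame. Its diffusion constant is
\begin{equation}
D=\min_\phi\sum_sc_s\mu_s^{-1/2}(\Delta_s+\phi_b-\phi_a)^2 ,
\label{eq_D}
\end{equation}
where $\phi$ runs over the functions on the minima and each saddle is counted once. The minimization accounts exactly for all correlations between jumps. If $\Delta_s$ is the change of the total dipole moment one obtains, up to a constant factor, the conductivity. For an observable $O_a$ with zero mean, the integral $\tau$ of the autocorrelation function is given by
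\begin{equation}
\frac1\tau=\min\Big\{\sum_sc_s\mu_s^{-1/2}(\phi_b-\phi_a)^2:\ \sum_aP_aO_a\phi_a=1\Big\}.
\label{eq_tau}
\end{equation}
This covers integrated structural and dielectric relaxation times and the hopping part of the viscosity.

All these quantities, and averages of $D$ over atoms and directions, have the form
\begin{equation}
G(x)=\min_{\xi\in{\cal V}}\sum_sc_s\mu_s^{-1/2}|\xi_s|^2 ,
\label{eq_G}
\end{equation}
with an affine space ${\cal V}$ which does not depend on the masses. Let $\xi^0$ be the minimizer in the reference system, and assume $G_0=G(1)>0$. We define an average over saddles by
\begin{equation}
\langle Y\rangle=\sum_sw_sY_s,\qquad w_s=c_s|\xi_s^0|^2/G_0 .
\end{equation}

Inserting $\xi^0$ into Eq.~(\ref{eq_G}) bounds $G$ from above. For a bound from below, note that stationarity of $\xi^0$ gives $G_0=\sum_sc_s\,\xi_s^0\cdot\xi_s$ for every $\xi\in{\cal V}$. Taking for $\xi$ the minimizer at masses $x$, the Cauchy-Schwarz inequality yields $G_0^2\le G_0\langle\mu^{1/2}\rangle\,G(x)$. Hence
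\begin{equation}
\frac1{\langle\mu^{1/2}\rangle}\ \le\ \frac{G(x)}{G_0}\ \le\ \langle\mu^{-1/2}\rangle .
\label{eq_net}
\end{equation}
These are the usual Thomson and Dirichlet bounds of a resistor network; see Ref.~\cite{shapira} for a recent use of the former in diffusion. They agree to first order, so that $w_s=\partial\ln G/\partial\ln c_s$. Thus $w_s$ measures how far the saddle limits the rate. In catalysis it is called the degree of rate control \cite{campbell}. Jumps into a dead end, however frequent, have no weight in $D$.

\section{Effective mass of an atomic jump}

We now fix one saddle and drop its index. We use coordinates weighted with the reference masses. The dynamical matrix $F$ has the eigenvalue $-\omega^2$ with unit eigenvector $e$, and eigenvalues $\omega_\nu^2\ge0$ with unit eigenvectors $e_\nu$. The share of atom $j$ in the kinetic energy of the unstable mode is
\begin{equation}
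K_j=|{\bf e}^j|^2,\qquad\sum_jK_j=1 .
\end{equation}
With $X$ the diagonal matrix of the $x_j$, Rayleigh's principle reads
\begin{equation}
\frac{\omega^2}{\mu}=\max_u\frac{-u^TFu}{u^TXu}.
\label{eq_ray}
\end{equation}
The choice $u=e$ bounds $\mu$ from above. On the other hand, $-u^TFu\le\omega^2(e\cdot u)^2\le\omega^2(e^TX^{-1}e)(u^TXu)$ for all $u$. Together this gives
\begin{equation}
\Big(\sum_jK_j/x_j\Big)^{-1}\le\ \mu\ \le\ 1+y,\qquad y=\sum_jK_j\epsilon_j .
\label{eq_mu}
\end{equation}

The distance from the upper limit can be written exactly. The maximizer satisfies $(X+\mu F/\omega^2)u=0$. It is not orthogonal to $e$, since $u^TFu<0$, so we may put $u=e+v$ with $v\perp e$. Let $Q$ project onto the complement of $e$. On this complement define $h=QXe$ and the positive matrix $C=QXQ+\mu F/\omega^2$. The two projections of the eigenvalue equation are $1+y+h\cdot v=\mu$ and $h+Cv=0$. Therefore
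\begin{equation}
\mu=1+y-h^TC^{-1}h .
\label{eq_schur}
\end{equation}
The last term describes how the unstable mode bends to avoid heavy atoms. It vanishes when all $\omega_\nu/\omega\to\infty$, which we call the rigid limit. For $\omega_\nu/\omega\to0$ the lower limit in Eq.~(\ref{eq_mu}) is reached, with $u=X^{-1}e$.

To count atoms, we select a set $\Lambda$, which can be one chemical component or the whole system, and put
\begin{equation}
S_s=\sum_{j\in\Lambda}K_{sj},\qquad
I_s=\sum_{j\in\Lambda}K_{sj}^2,\qquad n_s=S_s^2/I_s .
\end{equation}
This $n_s$ is the usual participation number. It equals $n$ if $n$ atoms of $\Lambda$ share the kinetic energy equally, and it never exceeds the number of atoms which move. Its mean over the rate limiting saddles, weighted with the share of $\Lambda$ in each, is
\begin{equation}
N_c=\langle S_sn_s\rangle/S,\qquad S=\langle S_s\rangle .
\label{eq_Nc}
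\end{equation}
Saddles with $S_s=0$ do not contribute, and we assume $S>0$. If $\Lambda$ contains all atoms, $S=1$ and $N_c=\langle n_s\rangle$.

\section{Isotope effect in diffusion}

We insert Eq.~(\ref{eq_mu}) into Eq.~(\ref{eq_net}) and use $\langle Y^{1/2}\rangle\le\langle Y\rangle^{1/2}$. With $E_j=\langle K_j\rangle$ we obtain, for arbitrary masses,
\begin{equation}
\Big(\sum_jE_jx_j\Big)^{-1/2}\le\ \frac{G(x)}{G_0}\ \le\ \Big(\sum_jE_j/x_j\Big)^{1/2}.
\label{eq_finite}
\end{equation}
Both sides have the same linear term. Hence
\begin{equation}
-2\,\frac{\partial\ln G}{\partial\ln m_j}=E_j\ge0,\qquad\sum_jE_j=1,\qquad\sum_{j\in\Lambda}E_j=S .
\label{eq_linear}
\end{equation}
Weighted averages of this type are known in chemical kinetics \cite{campbell}. The last relation shows that $S$ is measured by changing the mass of the whole component.

For a single tracer with mass ratio $x$, Eq.~(\ref{eq_finite}) becomes
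\begin{equation}
(1-E+Ex)^{-1/2}\le D/D_0\le(1-E+E/x)^{1/2}.
\end{equation}
A single saddle reaches either side in the two limits of Sec.~III. For a monatomic host, the left side is the effective mass law with $N_D=1/E$. That law is thus the extreme case allowed by a given $E$.

If all atoms are counted, $K_{sj}\le n_s^{-1/2}$, so that $E\le\langle n_s^{-1/2}\rangle$. A large isotope effect therefore requires jumps with few atoms. The converse fails. Take $L$ atoms on a ring of $L+1$ equal wells with spacing $l$, with double occupancy forbidden. Let atom $j$ jump into the empty well at the rate $Wx_j^{-1/2}$. The configurations form one cycle of $L(L+1)$ steps, along which each atom advances $L+1$ times. The inverse fluxes add like resistances in series, and Eq.~(\ref{eq_D}) gives
\begin{equation}
D=\frac{Wl^2}{L\sum_j\sqrt{x_j}},\qquad E=\frac1L .
\label{eq_ring}
\end{equation}
Each jump involves one atom. Yet $E$ is the same as for a rigid chain of $L$ atoms, for which $D\propto(\sum_jx_j)^{-1/2}$.

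This ambiguity is present in every network. Suppose, as is generically true, that the atoms displaced in a jump are those with $K_{sj}>0$. Replace the saddle $s$ by a sequence of saddles, one for each such atom, separated by new minima. In step $j$ only atom $j$ moves to its final position, and the unstable mode is confined to this atom. Give this step the energy $U_s$, and choose its stable frequencies such that the reference flux is $c_s/K_{sj}$. Give the new minima a negligible occupation, and put $O=0$ on them.

Minimizing over $\phi$ at the new minima again adds the inverse fluxes. Apart from a mass independent normalization, arbitrarily close to one, the twin network obeys Eq.~(\ref{eq_G}) with
\begin{equation}
\mu_s^{1/2}\ \longrightarrow\ \sum_jK_{sj}\sqrt{x_j}.
\label{eq_twin}
\end{equation}
By Eq.~(\ref{eq_mu}), both expressions have the same value and the same first derivatives at $x=1$. The twin therefore has the same transport coefficients and the same $E_j$, for all atoms and all temperatures. But all its jumps are single atom jumps.

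Watched only while it is in the old minima, the twin at $x=1$ performs the original Markov process. On times long compared with the lifetime of the new minima, it also shows the same strings, the same non-Gaussianity and the same dynamic heterogeneity. The twin is a construction on the level of networks, and we do not claim that a given pair potential produces it. It shows that none of these observations can by itself prove that atoms cross a barrier together.

\section{Isotope mixtures}

The two sides of Eq.~(\ref{eq_twin}) differ in second order. In a random mixture the linear terms average out and this difference remains.

Let each atom of $\Lambda$ be, independently, heavy with probability $p\le1/2$ and light otherwise. The mean mass is the reference mass, so that $\epsilon_j$ takes the values
\begin{equation}
\epsilon_+=(1-p)d,\qquad\epsilon_-=-pd,\qquad 0<d<1/p .
\end{equation}
This allows any mass ratio. Atoms outside $\Lambda$ keep their masses. An overline denotes the average over the isotope assignments. From Eq.~(\ref{eq_net}) and Jensen's inequality,
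\begin{equation}
\frac1{\big\langle\,\overline{\mu^{-1/2}}\,\big\rangle}\le\frac{G_0}{\overline G}\le\overline{G_0/G}\le\big\langle\,\overline{\mu^{1/2}}\,\big\rangle .
\label{eq_R}
\end{equation}
We write $R$ for either of the two middle terms. All results hold for both, so that self-averaging need not be assumed. For diffusion $R=D_0/\overline D$, with $\overline D$ the concentration weighted mean over the isotopes. For relaxation $R=\overline\tau/\tau_0$.

Since $\mu\le1+y$, we need the largest value which $\overline{\sqrt{1+y}}$ can take at given $I_s$. We will show that it is $g(\sqrt{I_s})$, where
\begin{equation}
g(k)=p\sqrt{1+k\epsilon_+}+(1-p)\sqrt{1+k\epsilon_-},\qquad0\le k\le1 .
\label{eq_g}
\end{equation}
This function is strictly concave, with $g(0)=1$ and $g'(0)=0$, and is hence strictly decreasing.

Consider $\ell(t)=\ln\overline{e^{-t\epsilon}}$ for $t\ge0$. One has $\ell(0)=\ell'(0)=0$ and
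\begin{equation}
\ell''(t)=d^2p_t(1-p_t),\qquad p_t=\frac{pe^{-td}}{1-p+pe^{-td}} .
\end{equation}
Because $p_t$ decreases from $p\le1/2$, the function $\ell''$ decreases. The same is then true of
\begin{equation}
\frac{\ell(t)}{t^2}=\int_0^1(1-v)\,\ell''(vt)\,dv .
\end{equation}
Put $k=\sqrt{I_s}$. For $j\in\Lambda$ we have $K_j\le k$, and therefore $\ell(tK_j)\ge(K_j^2/k^2)\,\ell(tk)$. Summing over $j$ and using independence,
\begin{equation}
\overline{e^{-ty}}=\exp\sum_{j\in\Lambda}\ell(tK_j)\ \ge\ e^{\ell(tk)}=\overline{e^{-tk\epsilon}} .
\label{eq_laplace}
\end{equation}
We pass to the square root by an integral representation, a device familiar from Khintchine inequalities \cite{haagerup}:
\begin{equation}
\sqrt z=\frac1{2\sqrt\pi}\int_0^\infty\left(1-e^{-tz}\right)t^{-3/2}\,dt .
\end{equation}
Applying it to $z=1+y$ and to $z=1+k\epsilon$, Eq.~(\ref{eq_laplace}) gives
\begin{equation}
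\overline{\mu_s^{1/2}}\le\overline{\sqrt{1+y_s}}\le g\big(\sqrt{I_s}\big).
\label{eq_one}
\end{equation}

It remains to average over the saddles. By Eq.~(\ref{eq_R}) and the concavity of $g$,
\begin{equation}
R\le\big\langle g(\sqrt{I_s})\big\rangle\le g\big(\langle\sqrt{I_s}\rangle\big).
\label{eq_av}
\end{equation}
The convexity of $n^{-1/2}$, used with the weights $w_sS_s/S$, gives $\langle\sqrt{I_s}\rangle=\langle S_sn_s^{-1/2}\rangle\ge SN_c^{-1/2}$. Since $g$ decreases, we arrive at our main result,
\begin{equation}
R\ \le\ g\big(S/\sqrt{N_c}\big)\ <\ 1 .
\label{eq_main}
\end{equation}
Isotope mixing at fixed mean mass always accelerates the hopping dynamics. A weak acceleration is only possible if many atoms take part in the rate limiting jumps.

If the measured $R$ exceeds $g(1)$, define $k_R$ by $g(k_R)=R$. Then
\begin{equation}
N_c\ge S^2/k_R^2 .
\label{eq_count}
\end{equation}
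The right side contains only the isotope masses, their concentration and the two measured numbers $R$ and $S$. For $p=1/2$ and $\epsilon_\pm=\pm\delta$ one has $2g^2(k)=1+\sqrt{1-\delta^2k^2}$. For $R^2\ge1/2$, Eq.~(\ref{eq_main}) then becomes
\begin{equation}
N_c\ge\frac{\delta^2S^2}{4R^2(1-R^2)},
\end{equation}
which contains Eq.~(\ref{eq_intro}). The system size does not appear, so the bounds persist in the thermodynamic limit.

A large mean could be due to a few very large events. The first inequality of Eq.~(\ref{eq_av}) controls this as well. If all atoms are mixed it reads $1-R\ge\langle1-g(n_s^{-1/2})\rangle$, and so, for every $n\ge1$,
\begin{equation}
\sum_{s:\,n_s\le n}w_s\ \le\ \frac{1-R}{1-g(n^{-1/2})} .
\label{eq_tail}
\end{equation}
This limits the total weight of the jumps with participation number up to $n$.

Eq.~(\ref{eq_main}) cannot be improved for any values of $p$, $d$, $S$ and $N_c\ge1$. Take a saddle in the rigid limit. Give one atom of $\Lambda$ the share $k$, give $L$ further atoms of $\Lambda$ the share $(S-k)/L$ each, and put the remainder $1-S$ outside $\Lambda$. Choose $k$ such that $k^2+(S-k)^2/L=S^2/N_c$, which is possible for $L+1\ge N_c$. For $L\to\infty$ we have $k\to S/\sqrt{N_c}$, and the contribution of the $L$ atoms to $y$ has vanishing variance. Thus $\overline{\mu^{1/2}}\to g(S/\sqrt{N_c})$. Now place many such saddles, acting on disjoint groups of atoms, in series. Then $G_0/G$ is the arithmetic mean of the $\mu_s^{1/2}$, and by the law of large numbers both versions of $R$ approach the bound.

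To see the size of the effect, take the mixture of Ref.~\cite{ni}, with $p=1/8$, mass ratio 4096 and $S=1$. Eq.~(\ref{eq_g}) gives the following minimal accelerations.
\begin{center}
\begin{tabular}{c|cccc}
$N_c$ & 1 & 2 & 5 & 10\\
\hline
$1/g(N_c^{-1/2})$ \ & \ 2.552 \ & \ 1.283 \ & \ 1.105 \ & \ 1.055
\end{tabular}
\end{center}
Single atom jumps, however correlated, must speed up by a factor of at least 2.55. A speed-up of at most 5\% would prove $N_c>10$. The sign found in Ref.~\cite{ni} agrees with Eq.~(\ref{eq_main}). We do not extract a number from that work, since its comparison uses $1/e$ times and is not restricted to the hopping regime.

With real isotopes the effect is small. Equimolar $^{40}$Ca/$^{48}$Ca can be compared with $^{44}$Ca, and $^{58}$Ni/$^{64}$Ni with $^{61}$Ni. The minimal relative accelerations are about $1\times10^{-3}\,S^2/N_c$ and $3\times10^{-4}\,S^2/N_c$, respectively.

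\section{Collectivity and softness}

We next ask what else contributes to the acceleration. Now the $\epsilon_j$, $j\in\Lambda$, may be independent with any common distribution of mean zero and variance $\sigma^2$, as long as $|\epsilon_j|\le\delta<1$. This includes $p>1/2$ and mixtures of more than two isotopes.

By Eq.~(\ref{eq_mu}), both $\mu$ and $1+y$ lie between $1-\delta$ and $1+\delta$. The matrix $C$ of Eq.~(\ref{eq_schur}) therefore lies between $(1-\delta)C_0$ and $(1+\delta)C_0$, where $C_0=1+F/\omega^2$ on the complement of $e$. With $q=h^TC_0^{-1}h$ it follows that
\begin{equation}
\frac q{1+\delta}\le1+y-\mu\le\frac q{1-\delta}.
\label{eq_q}
\end{equation}
Since $e_\nu\cdot h=\sum_j\epsilon_j\,{\bf e}^j\cdot{\bf e}_\nu^j$, independence gives $\overline{y^2}=\sigma^2I_s$ and $\overline q=\sigma^2\rho_s$, where
\begin{equation}
\rho_s=\sum_\nu a_\nu\frac{\omega^2}{\omega^2+\omega_\nu^2},\qquad
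a_\nu=\sum_{j\in\Lambda}({\bf e}^j\cdot{\bf e}_\nu^j)^2 .
\label{eq_rho}
\end{equation}

We apply the mean value theorem between $\mu$ and $1+y$, using Eq.~(\ref{eq_q}), and Taylor's formula with remainder between $1+y$ and $1$. This yields
\begin{eqnarray}
\mu^{1/2}&\le&1+\frac y2-\frac{y^2+4q}{8(1+\delta)^{3/2}},\\
\mu^{-1/2}&\le&1-\frac y2+\frac{3y^2+4q}{8(1-\delta)^{5/2}} .
\end{eqnarray}
We insert both into Eq.~(\ref{eq_R}) and use $1/R-1\ge1-R$. With $I=\langle I_s\rangle$ and $\rho=\langle\rho_s\rangle$ the result is
\begin{equation}
\frac{I+4\rho}{8(1+\delta)^{3/2}}\ \le\ \frac{1/R-1}{\sigma^2}\ \le\ \frac{3I+4\rho}{8(1-\delta)^{5/2}} .
\label{eq_two}
\end{equation}
For $\delta\to0$, many equal saddles on disjoint atoms attain the left side when placed in series, and the right side when placed in parallel. Because $I\ge\langle\sqrt{I_s}\rangle^2\ge S^2/N_c$, the left side again bounds $N_c$ from below.

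The quantity $\rho$ is small when the unstable direction is soft compared with the other vibrations of the jumping atoms. Completeness of the modes gives $\sum_\nu a_\nu=S_s-I_s$. Let $\Omega_s^2=\sum_\nu a_\nu\omega_\nu^2/\sum_\nu a_\nu$ be the mean squared frequency of these vibrations. By Jensen's inequality,
\begin{equation}
\rho_s\ge(S_s-I_s)\frac{\omega_s^2}{\omega_s^2+\Omega_s^2}.
\end{equation}

For small $\delta$ the measurement thus determines $I+4\rho$ to within a factor three, whatever the network. The acceleration is small compared with $\sigma^2$ if and only if both $I$ and $\rho$ are small. If $S$ is of order one, this means that the jumps are both collective and soft. These are the two properties which simulations ascribe to the jumps in glasses \cite{schober,OS}. When $\rho\ll I$, the inverse participation ratio $I$ itself is fixed within a factor three. Otherwise Eq.~(\ref{eq_count}) stays valid but can underestimate $N_c$ considerably.

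\section{Friction, finite times and tunneling}

The derivation of Eq.~(\ref{eq_main}) used only Eq.~(\ref{eq_net}) and $\mu\le1+y$. This allows three extensions.

First, let the motion be damped by a symmetric friction matrix $\Gamma\ge0$ which does not depend on the masses. In the Kramers-Langer theory for moderate to strong damping \cite{langer}, recrossings replace $\omega_s$ in Eq.~(\ref{eq_rate}) by the growth rate $\lambda$ at the saddle. This is the unique $\lambda>0$ at which the lowest eigenvalue of $\lambda^2X+\lambda\Gamma+F$ vanishes. Let $\lambda_0$ and $e$ be the growth rate and the unit null vector at $X=1$. Define $K_j$ and $y$ from this $e$, and put $\gamma=e^T\Gamma e$ and $\mu=\lambda_0^2/\lambda^2$. The matrix is positive semidefinite, so its expectation value in $e$ gives
\begin{equation}
\lambda^2(1+y)+\lambda\gamma\ge\lambda_0^2+\lambda_0\gamma .
\end{equation}
Multiplying by $\mu/\lambda_0$ we get $(\lambda_0+\gamma)\mu\le\lambda_0(1+y)+\gamma\sqrt\mu$. With $\sqrt\mu\le(1+\mu)/2$ this becomes
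\begin{equation}
\mu\le1+\kappa y,\qquad\kappa=\frac{2\lambda_0}{2\lambda_0+\gamma}.
\end{equation}
The zero eigenvalue is simple, so $\mu$ is smooth. Since the two sides touch at $x=1$, their first derivatives agree. Friction thus replaces $K_{sj}$ by $\kappa_sK_{sj}$. This leaves each $n_s$ unchanged, and $S$ is still the measured linear isotope effect of the component. Eqs.~(\ref{eq_main}) and (\ref{eq_count}) hold as they stand, without knowledge of $\Gamma$.

Secondly, in a glass one observes relaxations over a limited time $1/z$, within a set of minima which is locally equilibrated. The inverse of the Laplace transform of the correlation function at $z>0$ is given by Eq.~(\ref{eq_tau}) with the extra term $z\sum_aP_a\phi_a^2$ in the minimized sum. This term acts like additional saddles with $\mu=1$ and all $K_j=0$. The sum of the $E_j$ drops below one, but Eqs.~(\ref{eq_main}) and (\ref{eq_two}) are unchanged. One obtains a bound on $N_c$ for each time scale.

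Thirdly, the splitting of a symmetric two-level system is to exponential accuracy $e^{-A/\hbar}$, with the action
\begin{equation}
A(x)=\min_{\rm paths}\int\sqrt{2(U-U_{\min})}\,\Big(\sum_jm_j\,|d{\bf r}_j|^2\Big)^{1/2}.
\end{equation}
On the optimal path of the reference system, let $K_j$ be the share of atom $j$ in the squared line element. Let $\langle\cdots\rangle$ be the average along this path with weight $dA/A(1)$. Using it as a trial path gives $A(x)/A(1)\le\langle\sqrt{1+y}\rangle$. The steps of Sec.~V then lead to
\begin{equation}
\overline A/A(1)\le g\big(S/\sqrt{N_c}\big),
\end{equation}
where $N_c$ now counts the atoms which tunnel together. No harmonic approximation enters here.

\section{Conclusion}

We have bounded the mass dependence of diffusion and relaxation for arbitrary networks of activated jumps. The effective mass law behind $N_D\approx1/E$ is an extreme case of these bounds. A small $E$ is compatible with collective jumps, but equally with sequences of single atom jumps. Isotope mixing separates the two. It always accelerates the dynamics, and the acceleration gives the optimal lower bound, Eq.~(\ref{eq_count}), on the number of atoms in the unstable modes of the rate limiting saddles.

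We have not determined $N_c$ for any material. The results for thermal jumps assume classical activated dynamics. They do not cover flow above $T_{\rm c}$, quantum corrections to the rates, or anharmonic recrossings beyond the Kramers-Langer theory, which are known to change $\Delta K$ \cite{bennett}. With real isotopes such corrections may be comparable to the small mixing signal. In classical simulations the mass ratio is free and the effect is large. There, two runs with the same potential give a bound on $N_c$ without identifying a single jump.

\begin{thebibliography}{99}

\bibitem{goldstein}
M. Goldstein, J. Chem. Phys. {\bf 51} (1969) 3728; A. Heuer, J. Phys.: Condens. Matter {\bf 20} (2008) 373101.

\bibitem{schober}
H.~R. Schober, {\em Collectivity of motion in undercooled liquids and amorphous solids}, arXiv:cond-mat/0112267 (2001).

\bibitem{OS}
C. Oligschleger and H.~R. Schober, Phys. Rev. B {\bf 59} (1999) 811.

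\bibitem{donati}
C. Donati {\it et al.}, Phys. Rev. Lett. {\bf 80} (1998) 2338.

\bibitem{faupel90}
F. Faupel, P.~W. H\"uppe, and K. R\"atzke, Phys. Rev. Lett. {\bf 65} (1990) 1219.

\bibitem{ehmler}
H. Ehmler, A. Heesemann, K. R\"atzke, F. Faupel, and U. Geyer, Phys. Rev. Lett. {\bf 80} (1998) 4919.

\bibitem{rmp}
F. Faupel {\it et al.}, Rev. Mod. Phys. {\bf 75} (2003) 237.

\bibitem{peng}
H.~R. Schober and H.~L. Peng, Phys. Rev. E {\bf 93} (2016) 052607; arXiv:1604.02045.

\bibitem{fdk}
A.~H. Schoen, Phys. Rev. Lett. {\bf 1} (1958) 138; J.~G. Mullen, Phys. Rev. {\bf 121} (1961) 1649; A.~D. LeClaire, Philos. Mag. {\bf 14} (1966) 1271.

\bibitem{micro}
Y. Gebremichael, M. Vogel, and S.~C. Glotzer, J. Chem. Phys. {\bf 120} (2004) 4415; A.~S. Keys {\it et al.}, Phys. Rev. X {\bf 1} (2011) 021013.

\bibitem{wang}
X. Wang, A.~L. Goodwin, and T. Famprikis, arXiv:2607.24133 (2026).

\bibitem{ni}
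S. Chakrabarty and R. Ni, {\em Effect of heavy impurities on the dynamics of supercooled liquids}, arXiv:2003.00419 (2020).

\bibitem{chem}
A.~J. Kresge, Pure Appl. Chem. {\bf 8} (1964) 243; J.~G. Belasco, W.~J. Albery, and J.~R. Knowles, J. Am. Chem. Soc. {\bf 105} (1983) 2475; H.-H. Limbach, O. Klein, J.~M. Lopez Del Amo, and J. Elguero, Z. Phys. Chem. {\bf 218} (2004) 17.

\bibitem{vineyard}
G.~H. Vineyard, J. Phys. Chem. Solids {\bf 3} (1957) 121.

\bibitem{spohn}
H. Spohn, {\em Large Scale Dynamics of Interacting Particles} (Springer, Berlin, 1991).

\bibitem{trinkle}
D.~R. Trinkle, Phys. Rev. Lett. {\bf 121} (2018) 235901; arXiv:1805.11618.

\bibitem{shapira}
A. Shapira, {\em A Thomson-type variational principle for diffusion coefficients}, arXiv:2606.04636 (2026).

\bibitem{campbell}
C.~T. Campbell, Top. Catal. {\bf 1} (1994) 353; Z. Mao and C.~T. Campbell, ACS Catal. {\bf 10} (2020) 4181.

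\bibitem{haagerup}
U. Haagerup, Studia Math. {\bf 70} (1981) 231.

\bibitem{langer}
J.~S. Langer, Ann. Phys. (N.Y.) {\bf 54} (1969) 258; P. H\"anggi, P. Talkner, and M. Borkovec, Rev. Mod. Phys. {\bf 62} (1990) 251.

\bibitem{bennett}
C.~H. Bennett, Thin Solid Films {\bf 25} (1975) 65.

\end{thebibliography}

\end{document}
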